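\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of the uniqueness of the Veech 14-gon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Winsor's theorem that the hyperelliptic component of $\Omega\mathcal{M}_3(2,2)$ contains exactly one algebraically primitive Teichm\"{u}ller curve. The Picard--Fuchs equations of two eigenforms yield differential equations for the eight branch points, and we solve these by hand.
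\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A nonzero holomorphic $1$-form $\om$ gives a closed Riemann surface $X$ of genus $g$ a flat structure. Linear deformations of this structure define an action of $\GL^+(2,\R)$ on the space $\Om\cM_g$ of such pairs. If the stabilizer $\SL(X,\om)$ is a lattice in $\SL(2,\R)$, then $(X,\om)$ is a {\em Veech surface}, and its orbit projects to an algebraic curve in $\cM_g$, the {\em Teichm\"{u}ller curve} it generates. The {\em trace field}, generated by the traces of $\SL(X,\om)$, has degree at most $g$ over $\Q$. The surface and the curve are {\em algebraically primitive} if the degree is exactly $g$.

Each genus $g \geq 3$ has only finitely many algebraically primitive Teichm\"{u}ller curves \cite{EFW}, and one would like to list them. We consider the component $\Om\cM_3(2,2)^{\rm hyp}$, in which $X$ is hyperelliptic of genus $3$ and $\om$ has two double zeros that are interchanged by the hyperelliptic involution. It contains the {\em Veech $14$-gon}, a regular $14$-gon with opposite sides glued by translations. This is a Veech surface with cubic trace field $\Q(\cos(\pi/7))$ \cite{Vee1}, \cite{Vee2}. Our purpose is to give a simple proof of the following theorem of Winsor \cite{Win}.

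\begin{thm} \label{thm:main}
The only algebraically primitive Teichm\"{u}ller curve in $\Om\cM_3(2,2)^{\rm hyp}$ is the one generated by the Veech $14$-gon.
\end{thm}

We find the equation of the curve directly, working over a small disk in its interior. In Section \ref{sec:eigen}, we write the family as $y^2 = \prod_{k=1}^8 (x - a_k)$ in such a way that $dx/y$ and $x\,dx/y$ are both eigenforms for real multiplication. In Section \ref{sec:branch}, we compare the Picard--Fuchs equations of these two forms. The comparison shows that all the branch points solve one equation $\dot a^2 = Q(a)$, with $Q$ a fixed polynomial of degree at most $2$, and it gives one further relation among them. In Section \ref{sec:cand}, that relation forces the family to be
\begin{equation} \label{eq:family}
Y_u : \quad y^2 = (x-2)(x^7 - 7x^5 + 14x^3 - 7x - u), \qquad u \neq \pm 2 .
\end{equation}
The argument needs no cylinder decompositions, no relations among roots of unity, and no computer. \\

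\paragraph{\bf Notes and references.} The genus $2$ analogue of Theorem \ref{thm:main} is McMullen's theorem on the regular decagon \cite{McM}, and M\"{o}ller proved finiteness in $\Om\cM_g(g-1,g-1)^{\rm hyp}$ \cite{Mol3}. Winsor's proof starts from M\"{o}ller's description of an irreducible cusp by roots of unity. It bounds their orders, finds the possible cusps by computer, and then determines the twist parameters. Lee \cite{Lee} has recently extended the theorem to all $g \geq 3$. That proof determines the cusp through Galois theory and Fourier analysis on $\Z/N\Z$, and then proves in a separate step that the curve is unique.

Like both earlier proofs, ours rests on M\"{o}ller's theorems on real multiplication and torsion \cite{Mol1}, \cite{Mol2}. The idea of using degrees in the Hodge bundle to make a conjugate eigenform vanish at the zeros of $\om$ is due to Bainbridge, Habegger and M\"{o}ller \cite{BHM}, building on \cite{YZ}. It is also Lee's starting point, and the orthogonality in Lemma \ref{lem:pairing} has a counterpart at the cusp in Section 2 of \cite{Lee}. Picard--Fuchs equations of Teichm\"{u}ller curves are studied in \cite{BM}, and Chebyshev models like (\ref{eq:family}) for regular polygons are known; see \cite{Loc}. We also borrow two classical devices: reading the motion of singularities from a partial differential equation, as in \cite{AMM}, and the Pearson equation from the theory of orthogonal polynomials.

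\section{Eigenforms} \label{sec:eigen}

We begin by stating the two general results that we use, and then put the family of curves in a normal form.

Fix an algebraically primitive Veech surface $(X,\om) \in \Om\cM_3(2,2)^{\rm hyp}$. For a suitable finite-index subgroup $\Gamma \subset \SL(X,\om)$, the noncompact curve $B = \H/\Gamma$ carries a family of Riemann surfaces $X_b$ with a semistable completion $f : \cX \to \ol{B}$, and the zeros of $\om$ extend to sections $Z_+, Z_-$ of $f$; see Section 3.1 of \cite{CM}. Write $K_f$ for the relative dualizing sheaf.

\begin{thm} (Proposition 2.4 and Theorem 2.7 in \cite{Mol1}, Theorem 3.3 in \cite{Mol2}) \label{thm:Moller}
\begin{enumerate}
\item The local system $H^1(X_b,\R)$ is a direct sum $H_0 \oplus H_1 \oplus H_2$ of rank $2$ variations of Hodge structure, orthogonal for the cup product. The summand $H_0$ is spanned by the real and imaginary parts of the generating form, and its monodromy is the standard representation of $\Gamma$. The subspaces $H_1, H_2$ are the Galois conjugates of $H_0$. The Hodge bundle splits accordingly into line bundles on $\ol{B}$,
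\[
f_* K_f = \cL_0 \oplus \cL_1 \oplus \cL_2 ,
\]
where over $B$ the bundle $\cL_j$ consists of the holomorphic $1$-forms with class in $H_j \otimes \C$.
\item For each $b \in B$, the divisor $Z_+(b) - Z_-(b)$ is torsion in the Jacobian of $X_b$.
\end{enumerate}
\end{thm}

The elements of the $\cL_j$ are the {\em eigenforms}. The orbit of $(X,\om)$ consists of the nonzero elements of $\cL_0$ over $B$.

\begin{thm} (Section 2.2 and Theorem 1.1 in \cite{YZ}) \label{thm:degrees}
The degree $d = \deg \cL_0$ is positive, and
\[
\deg Z_+^* K_f = d/3, \qquad \deg f_* K_f = 2d .
\]
\end{thm}

The first equality is the adjunction formula. The second says that the nonnegative Lyapunov exponents sum to $2$ \cite{EKZ}. Both hold for every Teichm\"{u}ller curve in this component.

Let $\Delta \subset B$ be a small disk with coordinate $t$; we shrink it whenever convenient. Placing $Z_\pm$ over $x = \infty$, we write the family over $\Delta$ as
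\[
X_t : \quad y^2 = P(x) = \prod_{k=1}^8 (x - a_k(t)) ,
\]
with the $a_k$ holomorphic and distinct. Primes denote derivatives in $x$, and dots denote derivatives in $t$ with $x$ held fixed. Each $\cL_j$ is spanned by a form $\om_j = p_j \, dx/y$, where $p_j$ is a polynomial in $x$ of degree at most $2$ with coefficients holomorphic in $t$. We take $p_0 = 1$. The meromorphic form $\dot\om_j$ has no residues, and its periods are the derivatives of the periods of $\om_j$. Its class therefore lies in $H_j \otimes \C$.

For meromorphic forms without residues, put $\langle \alpha, \alpha_1 \rangle = -\frac12 \sum \Res \, (\alpha_1 \int \alpha)$. This is a fixed nonzero multiple of the cup product. For a polynomial $p$, define
\[
L(p) = \sum_{k=1}^8 \frac{\dot a_k \, p(a_k)}{D_k}, \qquad \text{where } D_k = P'(a_k) .
\]

\begin{lem} \label{lem:pairing}
After shrinking $\Delta$, the functions $W_j = \langle \dot\om_j, \om_j \rangle$ have no zeros, and the bilinear form $(p,q) \mapsto L(pq)$ is nondegenerate on polynomials of degree at most $2$.
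\end{lem}

\begin{proof}
If $W_j$ vanished identically, then $\cL_j$ would be a flat line in $H_j \otimes \C$, and so would be invariant under monodromy. A nontrivial unipotent element of $\Gamma$ acts on $H_j$ as a nontrivial unipotent, whose only invariant line is real. The class of a nonzero holomorphic $1$-form is never real, so $W_j \not\equiv 0$.

The poles of $\dot\om_j$ lie at the Weierstrass points. At the one over $a_k$, the form $\dot\om_j + \dot a_k \, p_j(a_k) \, d(1/y)$ is holomorphic, and $q \, dx/y^2$ has residue $2q(a_k)/D_k$. Hence $\langle \dot\om_j, q \, dx/y \rangle = L(p_j q)$ for $\deg q \leq 2$. Since the $H_j$ are orthogonal, our bilinear form is diagonal in the basis $p_0,p_1,p_2$, with entries $W_0,W_1,W_2$.
\end{proof}

\begin{lem} \label{lem:normal}
After possibly interchanging $\cL_1$ and $\cL_2$, we can choose $x$ and $t$ so that
\[
\om_0 = dx/y, \qquad \om_1 = x \, dx/y, \qquad W_0 = W_1 = 1 .
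\]
\end{lem}

\begin{proof}
Evaluation along $Z_+$ gives bundle maps $\cL_j \to Z_+^* K_f$. If they were nonzero for both $j = 1$ and $j = 2$, then Theorem \ref{thm:degrees} would give $2d \leq d + d/3 + d/3$, which is false. So we may assume that $\om_1$ vanishes at $Z_+$, which means that $\deg p_1 \leq 1$. As $\om_0$ and $\om_1$ are independent, a translation of $x$ depending on $t$ lets us take $p_1 = x$.

Replacing $(x,y)$ by $(\lambda x, \lambda^4 y)$, for a function $\lambda(t)$, multiplies $W_0$ by $\lambda^{-6}$ and $W_1$ by $\lambda^{-4}$. We choose $\lambda$ to make them equal, and then replace $t$ by $\int W_0 \, dt$.
\end{proof}

\section{Motion of the branch points} \label{sec:branch}

In this section, we keep the normalization of Lemma \ref{lem:normal} and prove the following.

\begin{thm} \label{thm:motion}
There are a coordinate $s$ on $\Delta$ and polynomials $Q, \ell \in \C[x]$, with $Q \neq 0$ and $\deg Q \leq 2$, that have the following properties.
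\begin{enumerate}
\item Every branch point satisfies $(da_k/ds)^2 = Q(a_k)$.
\item The function
\[
A(s) = \frac{dD_k/ds}{D_k} - \frac{\ell(a_k)}{da_k/ds}
\]
is the same for all nonconstant branch points $a_k$.
\end{enumerate}
\end{thm}

The first step turns the Picard--Fuchs equations of $\om_0$ and $\om_1$ into a single equation for the function $h = 1/y$.

\begin{lem} \label{lem:pde}
There are holomorphic functions $b_0(t), \beta(t)$ and, for each $t$, a polynomial $m(x)$ of degree at most $2$, such that
\begin{equation} \label{eq:pde}
\ddot h = (mh)'' - \beta \, (xh)' + b_0 h .
\end{equation}
\end{lem}

\begin{proof}
Let $j \in \{0,1\}$. Differentiating $W_j = 1$ gives $\langle \ddot\om_j, \om_j \rangle = 0$. Both classes lie in the symplectic plane $H_j \otimes \C$, so $\ddot\om_j$ is cohomologous to $b_j \om_j$ for some holomorphic function $b_j(t)$. Thus $\ddot\om_j - b_j \om_j = dF_j$ for a meromorphic function $F_j$ on $X_t$, which we take to be odd under the hyperelliptic involution. In other words,
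\[
F_0' = \ddot h - b_0 h, \qquad F_1' = x(\ddot h - b_1 h) .
\]

Choose a path $\gamma$ from $Z_-$ to $Z_+$ that avoids the Weierstrass points and whose projection to the $x$-sphere is independent of $t$. There is a unique class $\delta \in H_1(X_t,\R)$ with $\int_\gamma \alpha = \int_\delta \alpha$ for all holomorphic $1$-forms $\alpha$. It varies continuously with $t$ and is rational by Theorem \ref{thm:Moller}(2), so it is constant. Hence $\int_\gamma \om_j$ satisfies the same differential equation as the periods of $\om_j$, and $\int_\gamma dF_j = 0$. Since $F_j$ is odd, it follows that $F_j(Z_\pm) = 0$. As $F_j' = O(x^{j-4})$, we get $F_j = O(x^{j-3})$ as $x \to \infty$.

Now set $G = xF_0 - F_1$ and $\beta = b_1 - b_0$. The terms in $\ddot h$ cancel in the derivative of $G$, leaving
\begin{equation} \label{eq:G}
G' = F_0 + \beta x h .
\end{equation}
Near $a_k$ we have $\ddot h = O(|x-a_k|^{-5/2})$, so $F_0 = O(|x-a_k|^{-3/2})$, and (\ref{eq:G}) gives $G = O(|x-a_k|^{-1/2})$. The function $m = G/h$ is therefore even under the hyperelliptic involution, has no poles for finite $x$, and is $O(x^2)$ at infinity. So it is a polynomial of degree at most $2$. Differentiating (\ref{eq:G}) in $x$ gives (\ref{eq:pde}).
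\end{proof}

\begin{lem} \label{lem:ode}
For every $k$,
\begin{equation} \label{eq:ode}
\dot a_k^2 = m(a_k), \qquad \frac{d}{dt} \left( \frac{\dot a_k}{D_k} \right) = \frac{\beta a_k - \frac12 m'(a_k)}{D_k} .
\end{equation}
In particular, the coefficients of $m$ are holomorphic in $t$.
\end{lem}

\begin{proof}
Put $z = x - a_k$. From $h = \prod_l (x-a_l)^{-1/2}$ we obtain, up to terms bounded near $z = 0$,
\begin{gather*}
\frac{h'}{h} \equiv -\frac{1}{2z}, \qquad
\frac{h''}{h} \equiv \frac{3}{4z^2} + \frac{1}{2z} \sum_{l \neq k} \frac{1}{a_k - a_l}, \\
\frac{\ddot h}{h} \equiv \frac{3 \dot a_k^2}{4z^2} + \frac{1}{2z} \Big( \ddot a_k + \sum_{l \neq k} \frac{\dot a_k \dot a_l}{a_k - a_l} \Big) .
\end{gather*}
Equation (\ref{eq:pde}) gives $\ddot h/h \equiv m h''/h + (2m' - \beta x) h'/h$. Comparing coefficients of $z^{-2}$ yields $\dot a_k^2 = m(a_k)$. Comparing coefficients of $z^{-1}$ then yields
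\[
\ddot a_k - \dot a_k \sum_{l \neq k} \frac{\dot a_k - \dot a_l}{a_k - a_l} = \beta a_k - \tfrac12 m'(a_k) ,
\]
and the sum on the left is $\dot D_k / D_k$.
\end{proof}

\begin{lem} \label{lem:constant}
We have $m = \beta Q$ for a polynomial $Q$ that does not depend on $t$.
\end{lem}

\begin{proof}
Let $\Lambda(q) = \sum_k q(a_k)/D_k$. By the residue theorem for $q \, dx/P$, we have $\Lambda(q) = 0$ whenever $\deg q \leq 6$. Let $p \in \C[x]$ have degree at most $4$. By (\ref{eq:ode}),
\[
\frac{d}{dt} L(p) = \Lambda\big( (\beta x - \tfrac12 m') p + m p' \big) = 0 ,
\]
so $L(p)$ is constant. Next, differentiate the identity
\[
\sum_k \frac{\dot a_k}{D_k} \cdot \dot a_k \, p(a_k) = \Lambda(mp) = 0 .
\]
Using (\ref{eq:ode}) and its consequence $2 \dot a_k \ddot a_k = \dot m(a_k) + m'(a_k) \dot a_k$, we find
\[
L\big( (\beta x - \tfrac12 m') p \big) + \tfrac12 \Lambda(\dot m p) + L\big( \tfrac12 m' p + m p' \big) = 0 .
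\]
The middle term vanishes, so $L(mp') = -\beta L(xp)$. Taking $p = x, x^2, x^3$ gives
\[
L(m) = -\beta L(x^2), \qquad L(mx) = -\tfrac12 \beta L(x^3), \qquad L(mx^2) = -\tfrac13 \beta L(x^4) .
\]
These are three linear equations for the three coefficients of $m$. Their matrix is constant, and it is invertible by Lemma \ref{lem:pairing}. Their right-hand side is $\beta$ times a constant vector. The lemma follows.
\end{proof}

\begin{proof} (of Theorem \ref{thm:motion})
The branch points are not all constant, so $Q \neq 0$ and we may assume that $\beta$ has no zeros. Define $s$ by $ds = \sqrt{\beta} \, dt$. The first equation in (\ref{eq:ode}) becomes (1). For nonconstant $a_k$, it follows that $d^2 a_k/ds^2 = \frac12 Q'(a_k)$, and the second equation in (\ref{eq:ode}) becomes
\[
\frac{dD_k/ds}{D_k} - \frac{Q'(a_k) - a_k}{da_k/ds} = \frac{d\beta/ds}{2\beta} .
\]
This is (2), with $\ell = Q' - x$.
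\end{proof}

\section{Candidate families} \label{sec:cand}

We now solve the equations of Theorem \ref{thm:motion} and deduce Theorem \ref{thm:main}. From here on, dots denote derivatives in $s$.

The conclusions of Theorem \ref{thm:motion} keep their form under constant affine changes of $x$ and $s$, and $dx/y$ still spans $\cL_0$ after such a change. We may therefore assume that $Q$ is one of the four polynomials below. Each is listed with a solution $\phi$ of $\dot\phi^2 = Q(\phi)$.
\[
\begin{array}{c|cccc}
Q & x^2 - 4 & x & x^2 & 1 \\ \hline
\phi(s) & e^s + e^{-s} & s^2/4 & e^s & s
\end{array}
\]
Every nonconstant solution has the form $\phi(\theta \pm s)$ with $\theta \in \C$. So the $a_k$ and $D_k$ extend to entire functions of $s$, and Theorem \ref{thm:motion}(2) becomes an identity of meromorphic functions on $\C$. Let $E$ be the set of nonconstant functions among the $a_k$. The constant ones are distinct roots of $Q$, so $|E| \geq 6$.

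\begin{lem} \label{lem:reflect}
If two different elements of $E$ take the same value at $s_0 \in \C$, then the reflection $a(s) \mapsto a(2s_0 - s)$ preserves $E$.
\end{lem}

\begin{proof}
Elements of $E$ and their reflections solve $\ddot a = \frac12 Q'(a)$, so they are determined by their value and derivative at $s_0$. Since $\dot a^2 = Q(a)$, two different elements of $E$ that agree at $s_0$ have opposite nonzero derivatives there, and the reflection interchanges them. If $a_k$ belongs to such a pair, then $D_k(s_0) = 0$ and $\dot a_k(s_0) \neq 0$. Hence $A$ has a pole at $s_0$.

Now take any $a_l \in E$. If $\dot a_l(s_0) = 0$, the reflection fixes $a_l$. Otherwise, the pole of $A$ forces $D_l(s_0) = 0$, so $a_l$ agrees at $s_0$ with another branch point $a_r$. Their common value is not a root of $Q$, so $a_r \in E$, and the reflection sends $a_l$ to $a_r$.
\end{proof}

\begin{lem} \label{lem:seven}
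After possibly replacing $x$ by $-x$, the branch points are $2$ and the seven functions $\zeta w + (\zeta w)^{-1}$ with $\zeta^7 = 1$, where $w = e^{\theta + s}$ for some $\theta \in \C$.
\end{lem}

\begin{proof}
Let $E_\pm$ be the set of elements of $E$ of the form $\phi(\theta \pm s)$, and let $n = |E_+|$. Any two functions $\phi(\theta_1 + s) \in E_+$ and $\phi(\theta_2 - s) \in E_-$ agree at $s_0 = (\theta_2 - \theta_1)/2$ and are interchanged by the reflection about $s_0$. If they are different, this reflection preserves $E$ by Lemma \ref{lem:reflect}.

If $Q$ is $x^2 - 4$ or $x$, then $\phi$ is even, so $E_+ = E_- = E$ and $n \in \{6,7,8\}$. If $Q$ is $x^2$ or $1$, then $E$ is the disjoint union of $E_+$ and $E_-$. Both are nonempty, since otherwise the branch points would all move by one dilation or translation, and the curves in our family would all be isomorphic. A reflection then interchanges $E_+$ and $E_-$. As $Q$ has at most one root, $|E| = 8$ and $n = 4$.

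Let $T \subset \C$ be the group of translations of $s$ that preserve $E$. Given two elements of $E_+$, choose an element of $E_-$ different from both. Composing the two resulting reflections gives an element of $T$ that sends the first to the second. So $T$ acts transitively on $E_+$, and the stabilizer of an element is the group $\Pi$ of periods of $\phi$. Thus $T/\Pi$ has order $n > 1$. Since $\C$ is torsion-free, $\Pi \neq 0$. Hence $\phi$ is $e^s + e^{-s}$ or $e^s$, and $T = (2\pi i/n)\Z$.

Suppose that $n$ is even. Then $\pi i \in T$, so $E = -E$. Also $|E|$ is even, so either there are no constant branch points or they are $2$ and $-2$. Therefore $P$ is an even polynomial, and $\sigma(x,y) = (-x,-y)$ is an automorphism of each curve in the family that fixes $dx/y$. The subspace of real cohomology fixed by $\sigma$ is defined over $\Q$ and contains $H_0$. It then also contains the Galois conjugates $H_1, H_2$, so $\sigma$ acts trivially on cohomology. But $\sigma$ negates $x \, dx/y$, a contradiction.

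So $n = 7$ and $Q = x^2 - 4$. The set $E$ is a single orbit of $(2\pi i/7)\Z$, and the eighth branch point is $2$ or $-2$.
\end{proof}

\begin{proof} (of Theorem \ref{thm:main})
The polynomial $C(x) = x^7 - 7x^5 + 14x^3 - 7x$ satisfies $C(w + w^{-1}) = w^7 + w^{-7}$. By Lemma \ref{lem:seven},
\[
P(x) = (x-2)(C(x) - u), \qquad u = w^7 + w^{-7} .
\]
So the orbit of $(X,\om)$ contains the form $(Y_u, dx/y)$ from (\ref{eq:family}) for a nonempty open set of values of $u$. The curve $Y_u$ is smooth for all $u$ in the connected set $\C \setminus \{\pm 2\}$, and the orbit is a closed analytic curve in the projectivized stratum. The orbit therefore contains $(Y_u, dx/y)$ for every $u \neq \pm 2$.

This holds for every algebraically primitive Veech surface in $\Om\cM_3(2,2)^{\rm hyp}$, including the Veech $14$-gon. The orbit of $(X,\om)$ thus meets the orbit of the Veech $14$-gon, and the two orbits are equal.
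\end{proof}

\begin{rmk} \label{rmk:genus}
We indicate how the argument adapts to $\Om\cM_g(g-1,g-1)^{\rm hyp}$ for $g \geq 3$; nothing above depends on this. The degree count in Lemma \ref{lem:normal} is replaced by the fact that the eigenforms can be ordered so that $\deg p_j = j$ (Proposition 2.1 in \cite{Lee}, deduced there from \cite{YZ} and \cite{BHM}). Then $F_j = O(x^{j-g})$, so $m$ again has degree at most $2$, and Theorem \ref{thm:motion} follows as before. In Lemma \ref{lem:seven}, the case $Q = x^2$ makes $P$ a polynomial in $x^{g+1}$, which forces $W_0 = 0$. What remains is $n = 2g+1$, and this gives the uniqueness statement in Lee's theorem.
\end{rmk}

\end{document}
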